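# The Sands–Sauer–Woodrow conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sands–Sauer–Woodrow conjecture asserts that every union of $k$ quasi-orders has a dominating set that is the union of a number of stable sets depending only on $k$. For $k=2$ one stable set suffices, which generalises the stable marriage theorem. Bousquet, Lochet and Thomassé proved the conjecture for tournaments. We disprove it for every $k\ge3$. We construct unions of three series-parallel orders on at most $n$ vertices in which every dominating set contains a chain of size $\Omega(\log\log n)$. We also improve both known bounds for tournaments, showing that the optimal function lies between $2^{k-2}$ and $O(2^k k\log k)$.

## 1. Introduction

All digraphs are finite. Paths and walks are directed and may have length zero. A set $S$ is *dominating* if every vertex outside $S$ has an in-neighbour in $S$. It is *stable* if no arc joins two of its vertices.

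In 1982, Sands, Sauer and Woodrow [10] proved the following theorem. If the arcs of a digraph are coloured with two colours, then there is a set $S$ from which every vertex is reachable by a monochromatic path, and such that no monochromatic path joins two distinct vertices of $S$. (They direct the paths towards $S$, which is equivalent by reversing all arcs.) Taking the transitive closure of each colour, this says that a union of two quasi-orders has a stable dominating set. The Gale–Shapley stable marriage theorem is a special case.

A directed triangle shows that one stable set is not enough for three colours. The proposed extension to more colours is known as the Sands–Sauer–Woodrow conjecture. We use its formulation in [3].

**Conjecture.** *For every $k$ there is an integer $s(k)$ such that every multidigraph whose arc set is a union of $k$ quasi-orders has a dominating set that is a union of $s(k)$ stable sets.*

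### Previous results

The question for tournaments is also due to Erdős. Let $f(k)$ be the least number such that every $k$-arc-coloured tournament has a set of at most $f(k)$ vertices from which every vertex is reachable by a monochromatic path. Pálvölgyi and Gyárfás [9] studied the maximum domination number $p(k)$ of a tournament whose arcs are partitioned into $k$ transitive digraphs. It satisfies $p(k)\le f(k)$, and they related it to covering point sets by boxes.

- Bousquet, Lochet and Thomassé [3] proved that $f(k)=O(k^{k+2}\log k)$. They also proved the Conjecture for digraphs of bounded stability number, and left the general case open.
- Colinot and Newman [6] improved the bound for tournaments to $f(k)=O(2^kk^2)$.
- Beaudou, Devroye and Hahn [2] proved that $f(k)\ge\binom{k-1}{\lfloor (k-1)/2\rfloor}=\Omega(2^k/\sqrt k)$.
- Harutyunyan, Le, Newman and Thomassé [8] proved that every digraph is fractionally dominated by stable sets of total weight at most $2$. Thus the fractional relaxation of the Conjecture holds. They also showed that $O(\log n)$ stable sets suffice to dominate any digraph on $n$ vertices.

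To our knowledge, the Conjecture has remained open for every $k\ge3$.

### New results

A partial order is *series-parallel* if it can be built from single points by disjoint unions and ordinal sums.

**Theorem 1.** *For every $h\ge1$ there are three strict partial orders on a set $V$ of fewer than $2^{27^h}$ elements with the following properties.*

1. *If $S\subseteq V$ and every element of $V\setminus S$ lies below an element of $S$ in at least one of the orders, then $S$ contains a chain of $h+1$ elements in one of the orders.*
2. *No two distinct elements are comparable in more than one of the orders.*
3. *All three orders are series-parallel.*

Draw an arc from $u$ to $v$ whenever $u$ lies above $v$ in one of the orders. This gives an oriented graph whose arcs are partitioned into three transitive digraphs. Each of its dominating sets contains $h+1$ pairwise adjacent vertices, and so is not a union of $h$ stable sets. Hence **the Conjecture is false for every $k\ge3$**. Together with [10], this decides it for all $k$.

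Theorem 1 has two further consequences.

- **Growth rate.** Take $h=\lfloor\log_{27}\log_2n\rfloor$. For all large $n$, some union of three partial orders on at most $n$ vertices needs more than $\frac15\log_2\log_2 n$ stable sets.
- **Fixed dimension.** The counterexamples can be realised by comparing coordinates of points in $\mathbb R^6$ (Corollary 6). So bounded VC-dimension, which gives bounded domination for the majority and coordinate tournaments of [1, 9], does not rescue the Conjecture.

Our second result improves both bounds for tournaments.

**Theorem 2.** *For every $k\ge3$,*
$$2^{k-2}\le p(k)\le f(k)\le 2^{k+1}\lceil16k\ln k\rceil .$$

Sections 2 and 3 prove Theorem 1 and use no outside results. Section 4 is independent of them and proves Theorem 2.

## 2. The counterexample

### 2.1 A stronger statement

We consider digraphs whose arcs are coloured red, blue and green. For the induction to work, we must allow domination along more walks than the monochromatic ones.

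Call a walk **admissible** if either

- all its arcs are red, or
- it consists of zero or more green arcs followed by zero or more blue arcs.

In particular, every monochromatic walk is admissible. A set $S$ **covers** a coloured digraph if every vertex is the end of an admissible walk that starts in $S$.

A **red chain of size $m$** is a sequence of $m$ distinct vertices with a red walk from each one to the next. Blue and green chains are defined in the same way. A chain in a subdigraph is also a chain in the whole digraph.

**Theorem 3.** *For all integers $r,b,g\ge0$ there is a coloured digraph $D(r,b,g)$ in which every covering set contains a red chain of size $r+1$, a blue chain of size $b+1$, or a green chain of size $g+1$.*

The case $r=b=1$ shows the mechanism. Take a green path $x_0\to x_1\to\dots\to x_g$. For each $i<g$, add a vertex $w_i$, a red arc $x_{i+1}\to w_i$ and a blue arc $w_i\to x_i$. Let $S$ be a covering set that does not contain both ends of any red or blue arc. For $i<g$ we have two implications.

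- If $x_i\in S$, then $w_i\notin S$. To cover $w_i$ we need $x_{i+1}\in S$.
- If $x_0,\dots,x_i\notin S$, then to cover $x_i$ we need $w_i\in S$. Hence $x_{i+1}\notin S$.

So $S$ contains all of the $x_i$ or none of them. In the second case $x_g$ is not covered. Therefore $S$ contains the whole green path.

In general, we replace $x_{i+1}$ by a digraph that forces a red chain of size $r$, and $w_i$ by a digraph that forces a blue chain of size $b$. The path then becomes a tree.

### 2.2 The construction

We define $D(r,b,g)$ by recursion on $r+b$, for all $g$ at once. If $\min(r,b,g)=0$, it is a single vertex.

Now let $r,b,g\ge1$. The digraph $D=D(r,b,g)$ is assembled from vertex-disjoint *blocks* of two kinds, called $A$-blocks and $B$-blocks. Each $A$-block has a *level* in $\{0,\dots,g\}$.

- An $A$-block of level $i$ is a copy of $D(r-1,b,i)$.
- A $B$-block is a copy of $D(r,b-1,g)$.

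Start with one $A$-block of level $0$, called the *root*. Then, for $i=0,\dots,g-1$ in turn, do the following for every vertex $x$ of every $A$-block of level $i$. Add a new $A$-block $A_x$ of level $i+1$ and a new $B$-block $B_x$, together with

- a green arc from $x$ to every vertex of $A_x$,
- a red arc from every vertex of $A_x$ to every vertex of $B_x$,
- a blue arc from every vertex of $B_x$ to $x$.

Schematically,
$$x\ \xrightarrow{\ \text{green}\ }\ A_x\ \xrightarrow{\ \text{red}\ }\ B_x\ \xrightarrow{\ \text{blue}\ }\ x .$$

We call $x$ the *parent* of $A_x$. The parents are thus exactly the vertices of the $A$-blocks of level less than $g$. The words block, level and parent always refer to this outermost step of the recursion.

Every block is an induced subdigraph of $D$. An arc *enters* a block if its head is in the block and its tail is not. The construction gives two facts.

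**(F1)** The only arcs entering $B_x$ are the red arcs from $A_x$.

**(F2)** An arc entering an $A$-block $A$ is either a green arc from the parent of $A$, or a blue arc from $B_x$ to $x$ for some parent $x\in A$. In particular, no red arc enters an $A$-block.

### 2.3 Proof of Theorem 3

We use induction on $r+b$. If $\min(r,b,g)=0$, a covering set contains the only vertex. This vertex is a chain of size $1$ in every colour, as required.

Let $r,b,g\ge1$. Suppose for a contradiction that $S$ covers $D=D(r,b,g)$ and that
$$\text{red, blue and green chains in $S$ have size at most $r$, $b$ and $g$, respectively.}\tag{1}$$
For a block $X$, the statement "$S\cap X$ covers $X$" refers to walks inside $X$.

**Claim 1.** *If a parent $x$ belongs to $S$, then $S\cap A_x\neq\emptyset$.*

*Proof.* Suppose that $S\cap A_x=\emptyset$. Let $v\in B_x$, and let $Q$ be an admissible walk from $S$ to $v$.

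If $Q$ is not contained in $B_x$, then by (F1) it uses a red arc from $A_x$ to $B_x$. Being admissible, $Q$ is then entirely red. No red arc enters $A_x$, so $Q$ starts in $A_x$. This contradicts $S\cap A_x=\emptyset$.

Thus $S\cap B_x$ covers $B_x$, which is a copy of $D(r,b-1,g)$. By the induction hypothesis and (1), the set $S\cap B_x$ contains a blue chain of size $b$. Appending $x$ gives a blue chain of size $b+1$ in $S$, contrary to (1). ∎

**Claim 2.** *Let $A$ be an $A$-block of level $i$.*

*(a) The set $S\cap A$ contains no green chain of size $i+1$.*

*(b) If $S\cap A$ covers $A$, then it contains a red chain of size $r$.*

*Proof.* Suppose that $S\cap A$ contains a green chain of size $i+1$. By Claim 1, we can extend it successively by a vertex of $S$ on each of the levels $i+1,\dots,g$. The result is a green chain of size $g+1$, contrary to (1). This proves (a).

For (b), apply the induction hypothesis to $A$, which is a copy of $D(r-1,b,i)$. The blue outcome is excluded by (1), and the green outcome by (a). ∎

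Call a vertex *green-reached* if it is the end of a green walk in $D$ that starts in $S$. Call an $A$-block *free* if it is the root or its parent is not green-reached. By (F2),
$$\text{no green walk starting in $S$ uses an arc entering a free block.}\tag{2}$$

**Claim 3.** *If $A$ is a free $A$-block, then $S\cap A$ covers $A$.*

*Proof.* We use downward induction on the level of $A$. Let $v\in A$, and let $Q$ be an admissible walk from some $s\in S$ to $v$. We must find an admissible walk from $S\cap A$ to $v$ inside $A$.

If $Q$ is contained in $A$, we are done. Otherwise, let $e$ be the last arc of $Q$ that enters $A$. The part of $Q$ after $e$ lies in $A$.

By (F2), the arc $e$ is not red. If $e$ were green, then all earlier arcs of $Q$ would be green too, contrary to (2). So $e$ is a blue arc from $B_x$ to a parent $x\in A$. This cannot happen on level $g$, which settles the base case. For the other levels, admissibility of $Q$ has two consequences.

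- The part of $Q$ after $e$ is a blue walk $Q'$ from $x$ to $v$ inside $A$.
- The walk $Q$ has no red arc. Since it visits $B_x$, (F1) shows that $s\in B_x$.

Suppose that $A_x$ is free. By the downward induction, $S\cap A_x$ covers $A_x$. By Claim 2(b), it contains a red chain of size $r$. Appending $s$ gives a red chain of size $r+1$ in $S$, contrary to (1).

Hence $A_x$ is not free, so there is a green walk from $S$ to $x$. By (2), this walk lies inside $A$. Following it by the blue walk $Q'$ gives an admissible walk from $S\cap A$ to $v$ inside $A$. ∎

The root is free, so by Claim 3 it contains a vertex of $S$. That vertex is a green chain of size $1$ on level $0$, contrary to Claim 2(a). This proves Theorem 3. ∎

The last step of Claim 3 is the reason for allowing green–blue walks. It may produce one even when $Q$ is monochromatic.

## 3. Size and structure of the counterexample

**Lemma 4.** *The digraph $D(r,b,g)$ has fewer than $2^{3^{r+b+g}}$ vertices.*

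*Proof.* Let $n(r,b,g)$ be the number of vertices, and put $L(r,b,g)=\log_2(1+n(r,b,g))$. We show by induction on $r+b$ that $L(r,b,g)\le3^{r+b+g}$. If $\min(r,b,g)=0$, then $L(r,b,g)=1$.

Otherwise, put $a_i=n(r-1,b,i)$ and $w=n(r,b-1,g)$. The $A$-blocks of level $i$ have $a_0a_1\cdots a_i$ vertices in total. So the number $t$ of vertices in all $A$-blocks satisfies
$$1+t=1+\sum_{i=0}^g a_0a_1\cdots a_i\le\prod_{i=0}^g(1+a_i).$$
There are at most $t$ $B$-blocks, so $1+n(r,b,g)\le(1+w)(1+t)$. Taking logarithms,
$$L(r,b,g)\le L(r,b-1,g)+\sum_{i=0}^gL(r-1,b,i)\le\Big(\frac13+\frac12\Big)3^{r+b+g}<3^{r+b+g}.\qquad∎$$

For a colour $c$, write $u>_cv$ if there is a walk of colour $c$ and positive length from $u$ to $v$.

**Lemma 5.** *In $D(r,b,g)$, the three relations $>_c$ are series-parallel strict partial orders. No two distinct vertices are comparable in more than one of them.*

*Proof.* We use induction on $r+b$, and prove two further assertions at the same time:

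- the vertices above any given vertex in the green order form a chain;
- the vertices below any given vertex in the blue order form a chain.

All assertions are trivial for a single vertex, so let $r,b,g\ge1$.

*The relations are orders.* Between blocks, red arcs go from $A$-blocks to $B$-blocks, and blue arcs go from $B$-blocks to $A$-blocks. Green arcs between blocks go from $A$-blocks to $A$-blocks of the next level. So a monochromatic walk that leaves a block never returns to it. It follows that each $>_c$ restricts on every block to that block's own order, and that each $>_c$ is irreflexive. Transitivity is clear.

*No pair is comparable twice.* For two vertices of one block, this holds by induction. For two vertices in different blocks, the pair of blocks determines the only possible colour:

- a red comparability joins $B_x$ to $A_x$;
- a blue comparability joins $B_x$ to the $A$-block containing $x$;
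- a green comparability joins two $A$-blocks.

*The red order.* It is the disjoint union of the root and, over all parents $x$, the ordinal sums with $A_x$ above $B_x$. So it is series-parallel.

*The green order.* The vertices above a vertex of the root or of a $B$-block lie in the same block, so they form a chain. The vertices above $v\in A_x$ are those above $v$ within $A_x$, then $x$, then those above $x$. By induction on the level, they form a chain.

*The blue order.* The vertices below a vertex of an $A$-block lie in the same block, so they form a chain. The vertices below $v\in B_x$ are those below $v$ within $B_x$, then $x$, then those below $x$. These also form a chain.

Thus the green order and the reverse of the blue order are ancestor orders of rooted forests. Such orders are series-parallel, since a rooted tree is the ordinal sum of its root and the forest below the root. ∎

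**Proof of Theorem 1.** Take the three orders $>_c$ on the vertex set of $D(h,h,h)$. Lemma 4 gives the bound on its size, and Lemma 5 gives properties 2 and 3. A set $S$ as in property 1 reaches every vertex by a monochromatic walk, so it covers $D(h,h,h)$. By Theorem 3, it contains a chain of size $h+1$ in one of the orders. ∎

For $u,v\in\mathbb R^6$ and $i\in\{1,2,3\}$, write $u\succ_iv$ if $u_{2i-1}>v_{2i-1}$ and $u_{2i}>v_{2i}$.

**Corollary 6.** *For every $h\ge 1$ there is a finite set $X\subset\mathbb R^6$ such that every dominating set of the digraph $(X,\succ_1\cup\succ_2\cup\succ_3)$ contains a $\succ_i$-chain of size $h+1$ for some $i$.*

*Proof.* Every series-parallel order is the intersection of two linear orders. Indeed, suppose that $P=L_1\cap L_2$ and $P'=M_1\cap M_2$, and denote concatenation by juxtaposition. Then the ordinal sum of $P$ and $P'$ is $L_1M_1\cap L_2M_2$, and their disjoint union is $L_1M_1\cap M_2L_2$.

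Represent each order of Theorem 1 in this way. Use the ranks in the resulting six linear orders as coordinates. ∎

## 4. Tournaments: proof of Theorem 2

The inequality $p(k)\le f(k)$ follows from transitivity [9].

### 4.1 The lower bound

We use a tournament whose backward arcs form a partial order. Chudnovsky, Kim, Liu, Seymour and Thomassé [4] showed that such tournaments can have large domination number. As in [2], most of our colour classes have no two consecutive arcs.

Put $m=2^{k-2}$ and fix a set $\Omega$ of size $m^m$. For $0\le j<m$, let the *layer* $\mathcal L_j$ consist of all subsets of $\Omega$ of size $m^j$. Define a coloured tournament on the union of the layers as follows.

- Orient each layer transitively, using colour $k$.
- If $X\in\mathcal L_i$, $Y\in\mathcal L_j$, $i<j$ and $X\subset Y$, add the arc $Y\to X$ in colour $k-1$.
- If $X\in\mathcal L_i$, $Y\in\mathcal L_j$, $i<j$ and $X\not\subset Y$, add the arc $X\to Y$. Its colour is the position, in $\{1,\dots,k-2\}$, of the most significant binary digit in which $i$ and $j$ differ.

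Colours $k$ and $k-1$ are transitive. An arc of colour $c\le k-2$ goes from a layer whose digit in position $c$ is $0$ to a layer whose digit there is $1$. So no two arcs of colour $c$ are consecutive, and this colour is transitive too.

Let $S$ be a set of at most $m-1$ vertices. It misses some layer $\mathcal L_j$. The union of the members of $S$ has at most $(m-1)m^{m-1}$ elements, so some $z\in\Omega$ lies in none of them.

The union of the members of $S$ in layers of index less than $j$ has fewer than $m^j$ elements. Hence some $X\in\mathcal L_j$ contains $z$ and all these members. Since $z\in X$, no member of $S$ contains $X$. Thus $X$ has an arc to every vertex of $S$, and $S$ is not dominating. Therefore $p(k)\ge m$.

### 4.2 The upper bound

We use the nested probability measures and two-step domination of [3]. Grouping vertices by sets of colours is also used in [6]. Our saving comes from taking small samples and then repairing the few failures.

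Let $T$ be a tournament with arcs coloured from $[k]=\{1,\dots,k\}$, and put $\varepsilon=1/(2k)$. Write $u\Rightarrow_iv$ if $T$ has a path of colour $i$ from $u$ to $v$.

Every nonempty tournament has a probability measure on its vertices that gives each closed in-neighbourhood measure at least $1/2$ (Fisher and Ryan [7]; see also [1, 9]). So every nonempty $U\subseteq V(T)$ carries a probability measure $\mu$ such that each $v\in U$ has a colour $i$ with
$$\mu\{u\in U:u\Rightarrow_iv\}\ge\varepsilon.\tag{3}$$

**Classes.** We define sets $V_I$ for $I\subseteq[k]$ in order of increasing $|I|$, starting with $V_\emptyset=V(T)$. If $V_I\ne\emptyset$, choose a measure $\mu_I$ on $V_I$ as above. For each $v\in V_I$, choose a colour $c_I(v)$ satisfying (3).

- If $c_I(v)\notin I$, also place $v$ in $V_{I\cup\{c_I(v)\}}$.
- If $c_I(v)\in I$, say that $v$ *stops* at $I$.

Every vertex stops at some $I$. Moreover, whenever $u\in V_I$ and $i\in I$, there is a set $J=J(u,i)$ at which $u$ acquired the colour $i$. That is, $u\in V_J$ and $c_J(u)=i\notin J$.

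A *task* is a pair $(I,i)$ with $V_I\ne\emptyset$ and $i\in I$. There are at most $k2^k$ tasks. A set $S$ *completes* the task $(I,i)$ if the vertices of $V_I$ that are not reachable from $S$ in colour $i$ have $\mu_I$-measure less than $\varepsilon$.

It suffices to find a small set $S$ that completes all tasks. Indeed, suppose that $v$ stops at $I$, and let $i=c_I(v)$. By (3), some $u\in V_I$ with $u\Rightarrow_iv$ is reachable from $S$ in colour $i$. Then so is $v$.

**Sampling.** Let $t=\lceil16k\ln k\rceil$. Independently for each nonempty $V_J$, let $S_J$ consist of $t$ independent samples from $\mu_J$.

Fix a task $(I,i)$. Put $U_J=\{u\in V_I:J(u,i)=J\}$, so that these sets partition $V_I$. Let $Z_J$ be the $\mu_I$-measure of the vertices of $U_J$ that are not reachable from $S_J$ in colour $i$. The variables $Z_J$ are independent, and by (3),
$$0\le Z_J\le\mu_I(U_J),\qquad \mathbb E Z_J\le(1-\varepsilon)^t\mu_I(U_J)\le k^{-8}\mu_I(U_J).$$

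Call $J$ *heavy* for this task if $\mu_I(U_J)>1/(8k^2)$, and *light* otherwise. Let $Z^{\rm h}$ and $Z^{\ell}$ be the sums of $Z_J$ over the heavy and the light sets $J$, respectively. The task is completed if both sums are less than $\varepsilon/2=1/(4k)$.

**Light sets.** Since $e^y\le1+2y$ on $[0,1]$, independence gives
$$\mathbb E\exp(8k^2Z^\ell)\le\exp(16k^2\,\mathbb EZ^\ell)\le\exp(16k^{-6})\le e.$$
Hence $\Pr(Z^\ell\ge\varepsilon/2)\le e^{1-2k}$. For $k\ge3$ we have $k2^ke^{1-2k}<1/2$. So with probability greater than $1/2$, every task has $Z^\ell<\varepsilon/2$.

**Heavy sets.** Call a task *bad* if $Z^{\rm h}\ge\varepsilon/2$. By Markov's inequality, each task is bad with probability at most $4k^{-7}$. By Markov's inequality again, with probability at least $1/2$ there are at most $8k^{-6}2^k$ bad tasks. Fix samples for which this holds and every task has $Z^\ell<\varepsilon/2$.

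**Repair.** Consider a bad task. It has at most $8k^2$ heavy sets $J$. Its probability of being bad was less than $1$, so some choice of the samples for these $J$ gives $Z^{\rm h}<\varepsilon/2$. Adding those samples, at most $8k^2t$ vertices, completes the task.

The original samples and all the repairs together complete every task. Their total size is at most
$$2^kt+(8k^{-6}2^k)(8k^2t)=(1+64k^{-4})\,2^kt\le2^{k+1}t .$$
This proves Theorem 2. ∎

## 5. Concluding remarks

Chvátal and Lovász [5] proved that every digraph has a stable set from which every vertex is reachable by a path of length at most two. So one stable set suffices if paths may change colour once in an arbitrary way. Theorem 3 shows that, with three colours, no bounded number suffices if only the change from green to blue is allowed.

Two quantitative questions remain.

1. The number of stable sets needed to dominate a union of three partial orders on $n$ points is, in the worst case, between $\Omega(\log\log n)$ and $O(\log n)$. What is its order of growth?
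2. Is $f(k)=\Theta(2^k)$?
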